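\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{The inducibility of hypergraph blowups and Tur\'an hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
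For a $k$-uniform hypergraph $F$, write $I(F,n)$ for the largest number of induced copies of $F$ in a $k$-uniform hypergraph on $n$ vertices. In 1995, Bollob\'as--Egawa--Harris--Jin asked when the extremal graphs for a large blowup of a graph $H$ are blowups of $H$, and conjectured that the extremal graphs for balanced complete multipartite graphs are Tur\'an graphs. Both problems were recently settled for graphs.

We solve the first problem in every uniformity, and the second with finitely many exceptions in each uniformity. If $H$ is any $k$-uniform hypergraph and $t\ge C_k\log v(H)$, then for large $n$ every extremal hypergraph for the $t$-blowup of $H$ is a blowup of $H$. The bound on $t$ is optimal up to the constant. If $F$ is the $r$-partite $k$-uniform Tur\'an hypergraph on $\ell>r$ vertices and $\ell\ge\ell_0(k)$, then a Tur\'an hypergraph is extremal for large $n$ if and only if $\ell>(k-1)r$, and it is then the only extremal hypergraph. Just below this threshold, we show that the inducibility is attained by iterated Tur\'an hypergraphs.
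\end{abstract}

\section{Introduction}
The inducibility problem asks how often a fixed pattern can occur as an induced substructure of a large host. For $k$-uniform hypergraphs (\emph{$k$-graphs}) $F$ and $G$, we write $I(F,G)$ for the number of vertex subsets of $G$ that induce a $k$-graph isomorphic to $F$. Set
\[
I(F,n)\coloneqq\max\{I(F,G)\colon v(G)=n\}
\quad\text{and}\quad
i(F)\coloneqq\lim_{n\to\infty}I(F,n)/\tbinom{n}{v(F)},
\]
where $v(\cdot)$ is the number of vertices. The limit $i(F)$ is the \emph{inducibility} of $F$, and a $k$-graph attaining $I(F,n)$ is \emph{extremal}.

For graphs, this problem goes back to Pippenger--Golumbic~\cite{PG75}, and many of the exact results concern blowups. A \emph{blowup} of a $k$-graph $H$ replaces each vertex by a set of vertices, called a part, and each edge by all $k$-sets that have one vertex in each of the corresponding parts. We write $H(t)$ when all parts have size $t$. Brown--Sidorenko~\cite{BS94} used Zykov symmetrization~\cite{Zyk49} to prove that a complete multipartite graph always has a complete multipartite extremal graph. Bollob\'as--Egawa--Harris--Jin~\cite{BEHJ95} determined the extremal graphs for $K_r(t)$ when $t\ge(1+o(1))\log r$, and left two problems. They asked for which graphs $H$ the extremal graphs for a large blowup $H(t)$ are blowups of $H$. They also conjectured that for every $t\ge2$ and large $n$, the extremal graph for $K_r(t)$ is a Tur\'an graph.

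Hatami--Hirst--Norine~\cite{HHN14} answered the question asymptotically for every graph $H$, and Chen--Liu~\cite{CL26} recently made their answer exact. In both statements, $t$ exceeds an unspecified function of $H$. The conjecture was proved by Liu--Ma--Zhu~\cite{LMZ26}, who found the extremal graphs for all Tur\'an graphs, extending results of Liu--Mubayi--Reiher~\cite{LMR23} and Yuster~\cite{Yus26}.

Much less is known for $k\ge3$. Falgas-Ravry--Vaughan~\cite{FV12} studied small $3$-graphs with flag algebras. Jain--Kwan--Mubayi--Tran~\cite{JKMT25} proved that $i(F)\le1/\ee+o(1)$ for large $k$-graphs $F$ that are neither complete nor empty. The two problems above were formulated for graphs, and this paper concerns their hypergraph versions.

\begin{problem}\label{prob:main}
Let $k\ge3$, and let $n$ be sufficiently large.
\begin{enumerate}
\item Given a $k$-graph $H$ and a large $t$, is every extremal $k$-graph for $I(H(t),n)$ a blowup of $H$?
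\item For which Tur\'an $k$-graphs $F$ is $I(F,n)$ attained by a Tur\'an $k$-graph?
\end{enumerate}
\end{problem}

To our knowledge, both parts were open even in asymptotic form. One obstacle is that symmetrization no longer applies directly. A pair of vertices in a graph is an edge either in all induced copies that contain it or in none. In a hypergraph, the same pair may lie inside a part of one copy and inside an edge of another. In fact, the theorem of Brown--Sidorenko is false for every $k\ge3$, as Theorem~\ref{thm:turan}(ii) shows.

We answer part~(i) in full, and part~(ii) for all but finitely many $F$ in each uniformity.

\subsection{Inducibility of blowups}
The \emph{link} of a vertex $x$ of $F$ is the family of $(k-1)$-sets that form an edge with $x$. Two vertices are \emph{twins} if they have the same link. This is an equivalence relation, and its classes are the \emph{twin classes}. Keeping one vertex from each class gives the \emph{reduced} $k$-graph $\widetilde F$, of which $F$ is a blowup. All logarithms are natural.

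Our first result allows the twin classes to have very different sizes.

\begin{theorem}\label{thm:blowup}
For every $k\ge2$ there is a constant $C$ with the following property. Suppose that $F$ is a $k$-graph on $\ell\ge2$ vertices in which every twin class has at least $C\log\ell$ vertices. Then, for all sufficiently large $n$, every extremal $k$-graph for $I(F,n)$ is a blowup of $\widetilde F$ whose parts have size at least $n/\ell^3$.
\end{theorem}

\begin{corollary}\label{cor:blowup}
For every $k\ge2$ there is a constant $C_k$ with the following property. Suppose that $H$ is a $k$-graph on $r\ge2$ vertices and $t\ge C_k\log r$. Then, for all sufficiently large $n$, every extremal $k$-graph for $I(H(t),n)$ is a blowup of $H$. If no two vertices of $H$ are twins, then the extremal $k$-graphs are exactly the blowups of $H$ whose part sizes differ by at most one, and
\[
i(H(t))=\frac{(rt)!}{(t!)^r\,r^{rt}}.
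\]
\end{corollary}

The order $\log r$ cannot be lowered. If $H$ is complete, $r\ge k$ and $t\le\log(r+1)$, then using $r+1$ equal parts instead of $r$ multiplies the density of $H(t)$ by $(r+1)(1+1/r)^{-rt}>1$.

\subsection{Inducibility of complete multipartite hypergraphs}
The \emph{complete multipartite $k$-graph} with given parts consists of all $k$-sets that meet each part at most once. We write $K^k_{a_1,\dots,a_r}$ if the part sizes are $a_1\ge\dots\ge a_r$. Theorem~\ref{thm:blowup} covers the case in which all parts are large. The next result, a hypergraph form of the Brown--Sidorenko theorem, allows parts of constant size.

\begin{theorem}\label{thm:partite}
For every $k\ge3$ there is a constant $C$ with the following property. Suppose that $F=K^k_{a_1,\dots,a_r}$ has $\ell$ vertices and
\[
a_1\le\frac{\ell}{C\log\ell},
\qquad
a_j\ge\max\{2,\lfloor k/j\rfloor\}\quad\text{for all }j\le r.
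\]
Then, for all sufficiently large $n$, every extremal $k$-graph for $I(F,n)$ is complete multipartite.
\end{theorem}

The \emph{Tur\'an $k$-graph} $T^k_r(\ell)$ is the complete $r$-partite $k$-graph on $\ell$ vertices whose part sizes differ by at most one. Put $(m)_r\coloneqq m(m-1)\cdots(m-r+1)$ and $\kappa_F\coloneqq v(F)!/|\Aut(F)|$. For $\ell>r\ge2$, let $m_{r,\ell}$ be the integer $m\ge r$ that maximizes $(m)_r/m^\ell$. It is unique by~\cite{LMZ26}.

\begin{theorem}\label{thm:turan}
For every $k\ge3$ there are $\ell_0$ and $c>0$ with the following property. Suppose that $F=T^k_r(\ell)$, where $\ell>r\ge k$ and $\ell\ge\ell_0$, and let $m=m_{r,\ell}$.
\begin{enumerate}
\item If $\ell>(k-1)r$, then $i(F)=\kappa_F(m)_r/m^\ell$. Moreover, for all sufficiently large $n$, the only extremal $k$-graph for $I(F,n)$ is $T^k_m(n)$.
\item If $\ell\le(k-1)r$, then
\[
\kappa_F\frac{(m)_r}{m^\ell-m}\le i(F)\le(1+\ee^{-c\ell})\,\kappa_F\frac{(m)_r}{m^\ell},
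\]
and complete multipartite $k$-graphs are not extremal even asymptotically.
\item If $(k-2)r<\ell\le(k-1)r$ and $\ell\ge2r$, then
\[
i(F)=\kappa_F\max_{q\ge r}\frac{(q)_r}{q^\ell-q},
\]
where the maximum is over integers $q$.
\end{enumerate}
\end{theorem}

The constant $\ell_0$ does not depend on $r$. Thus, for $r\ge k$ parts of size $t\ge2$ and apart from finitely many pairs $(r,t)$, the $k$-uniform version of the Bollob\'as--Egawa--Harris--Jin conjecture holds exactly when $t\ge k$. For $k=3$, parts~(i) and~(iii) give the inducibility of all but finitely many Tur\'an $3$-graphs without singleton parts.

\medskip
\textbf{Organization}: Section~\ref{sec:prelim} collects notation and basic facts. In Section~\ref{sec:thick}, we prove a dichotomy which implies that each pair of host vertices plays essentially one role in the copies of $F$. In Section~\ref{sec:structure}, we combine it with symmetrization to partition an extremal $k$-graph. The theorems above are proved in Section~\ref{sec:exact}, and Section~\ref{sec:remarks} lists the cases that remain open.

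\section{Preliminaries}\label{sec:prelim}
We identify a $k$-graph with its edge set, and write $[m]\coloneqq\{1,\dots,m\}$ and $T+x\coloneqq T\cup\{x\}$. Throughout, $F$ is a $k$-graph on $\ell$ vertices.

A \emph{copy} of $F$ in $G$ is a map $\varphi\colon V(F)\to V(G)$ such that, for every $k$-set $S\subseteq V(F)$, we have $S\in F$ if and only if $\varphi(S)\in G$. Copies need not be injective, and a set with fewer than $k$ elements is never an edge. For graphs, these are the strong homomorphisms used in~\cite{HHN14}. An injective copy is an \emph{embedding}, and $\Emb(G)$ is the set of embeddings of $F$ in $G$. Since $|\Emb(G)|=|\Aut(F)|\,I(F,G)$, an extremal $G$ satisfies
\[
|\Emb(G)|=(\sigma+o(1))n^\ell,\qquad\text{where}\quad\sigma\coloneqq i(F)/\kappa_F>0.
\]

\begin{fact}\label{fact:weights}
For every $k$-graph $G$ and every $w\colon V(G)\to[0,\infty)$,
\[
\sum_{\varphi}\prod_{x\in V(F)}w(\varphi(x))\le\sigma\Big(\sum_{v\in V(G)}w(v)\Big)^{\ell},
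\]
where $\varphi$ ranges over the copies of $F$ in $G$.
\end{fact}
\begin{proof}
Blow up each vertex $v$ to $\lfloor Nw(v)\rfloor$ vertices. Every injective lift of a copy is an embedding in this blowup. Now let $N\to\infty$.
\end{proof}

We use the following properties of twins freely. No edge contains two twins. Replacing a vertex of a $k$-set by a twin outside the set does not change whether the set is an edge. Consequently, if $\varphi$ is a copy and $x,x'$ are twins, then redefining $\varphi(x')$ to be $\varphi(x)$ gives another copy. Conversely, two vertices with the same image under a copy are twins.

For vertices $u,v$ of a $k$-graph $G$, define two families of tuples that distinguish them:
\begin{align*}
\cD^{k-2}_G(u,v)&\coloneqq\{(z_1,\dots,z_{k-2})\colon\{u,v,z_1,\dots,z_{k-2}\}\in G\},\\
\cD^{k-1}_G(u,v)&\coloneqq\{(z_1,\dots,z_{k-1})\colon\text{exactly one of }\{u,z_1,\dots,z_{k-1}\},\{v,z_1,\dots,z_{k-1}\}\text{ is in }G\}.
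\end{align*}
If $\varphi$ is a copy, $j\in\{k-2,k-1\}$, and $x,y,z_1,\dots,z_j$ are distinct vertices of $F$, then
\begin{equation}\label{eq:preserve}
(z_1,\dots,z_j)\in\cD^j_F(x,y)\iff(\varphi(z_1),\dots,\varphi(z_j))\in\cD^j_G(\varphi(x),\varphi(y)).
\end{equation}
When $x$ and $y$ are twins, the left-hand side never holds.

\begin{definition}
We call $F$ \emph{$s$-separated} if every twin class has at least two vertices and the following holds. For any two non-twins $x,y$, there are $j\in\{k-2,k-1\}$ and disjoint sets $X_1,\dots,X_j\subseteq V(F)\setminus\{x,y\}$, each of size at least $s$, with $X_1\times\dots\times X_j\subseteq\cD^j_F(x,y)$. For $j=0$, this product consists of the empty tuple.
\end{definition}

\begin{fact}\label{fact:separated}
\begin{enumerate}
\item If every twin class of $F$ has at least $s\ge2$ vertices, then $F$ is $s$-separated.
\item Let $F=K^k_{a_1,\dots,a_r}$ with $a_1\le s\coloneqq\ell/(2k)$. For $x,y$ in different parts, sets $X_1,\dots,X_j$ as in the definition exist with $j=k-2$. In particular, $F$ is $s$-separated if $a_r\ge2$.
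\end{enumerate}
\end{fact}
\begin{proof}
(i) If some edge contains $x$ and $y$, take the twin classes of its other $k-2$ vertices. Otherwise, choose a $(k-1)$-set $T$ that lies in exactly one of the two links. It meets neither the twin class of $x$ nor that of $y$, because no edge contains two twins and no edge contains both $x$ and $y$. Take the twin classes of the vertices of $T$.

(ii) Form $X_1,\dots,X_{k-2}$ greedily as unions of parts that contain neither $x$ nor $y$, each union having size between $s$ and $s+a_1$. There is enough room, since $(k-2)(s+a_1)+2a_1\le\ell$.
\end{proof}

For a complete multipartite $k$-graph $K$, let $K^{(2)}$ be the complete multipartite graph with the same parts.

\begin{fact}\label{fact:partite}
Let $F$ and $K$ be complete multipartite $k$-graphs, where $F$ has at least $k$ parts. An injection $V(F)\to V(K)$ is an embedding if and only if it maps each part of $F$ into a part of $K$, and different parts into different parts. Hence $\kappa_F=\kappa_{F^{(2)}}$ and $I(F,K)=I(F^{(2)},K^{(2)})$.
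\end{fact}
\begin{proof}
The condition is clearly sufficient. Vertices in different parts of $F$ lie in a common edge, so an embedding sends them to different parts. Suppose that it also sends two vertices of one part to different parts. Adding $k-2$ vertices from distinct other parts gives a non-edge whose image is an edge, a contradiction. The last assertion follows because the condition does not depend on $k$.
\end{proof}

The following result is needed only for Theorem~\ref{thm:turan}.

\begin{theorem}[Liu--Ma--Zhu~{\cite[Theorem~1.1]{LMZ26}}]\label{thm:LMZ}
Let $\ell>r\ge2$, $F=T^2_r(\ell)$ and $m=m_{r,\ell}$. Then $i(F)=\kappa_F(m)_r/m^\ell$, and for all sufficiently large $n$ the only extremal graph for $I(F,n)$ is $T^2_m(n)$.
\end{theorem}

\section{Thick and thin families}\label{sec:thick}
From now on, $\ell\ge2$ and $s$ is a real number with
\[
C_0\log\ell\le s\le\ell,
\]
where $C_0$ is a large constant depending only on $k$. We call a quantity \emph{negligible} if it is at most $\ell^A\ee^{-s/A}$, where $A$ depends only on $k$ and not on $C_0$. Negligible quantities remain negligible under multiplication by $\ell^{O_k(1)}$ and under taking square roots. Only finitely many constants $A$ occur below, and $C_0$ is chosen after them. We may therefore assume that every negligible quantity is less than $1/10$, and that $s\ge\max\{6k,30\}$.

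The host $G$ has $n$ vertices, where $n$ is sufficiently large in terms of $F$. In particular, terms that tend to $0$ with $n$ are negligible.

A \emph{rooting} is a map $\rho\colon R\to V(G)$ with $R\subseteq V(F)$. The \emph{$\rho$-weight} of a set $\cA$ of copies of $F$ in $G$ is
\[
W_\rho(\cA)\coloneqq\frac{|\{\varphi\in\cA\colon\varphi|_R=\rho\}|}{\sigma n^{\ell-|R|}}.
\]
We write $W_\rho$ when $\cA$ contains all copies, and say \emph{weight} when $R=\varnothing$. For $x\notin R$, the $\rho$-weight of $\cA$ is the average of its $\rho'$-weights over the $n$ extensions $\rho'$ of $\rho$ to $R+x$. Put
\[
\theta\coloneqq s/(8\ell).
\]

\begin{lemma}\label{lem:rooted}
Let $\rho\colon R\to V(G)$ be a rooting with $|R|\le3k$, and let $U\subseteq V(G)$.
\begin{enumerate}
\item We have $W_\rho\le(\ee\ell)^{|R|}$.
\item If $|U|\ge\theta n$, then the copies that map no vertex of $V(F)\setminus R$ into $U$ have negligible $\rho$-weight.
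\item If $|U|<\theta n$, then the copies that map at least $s/2$ vertices of $V(F)\setminus R$ into $U$ have negligible $\rho$-weight.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\coloneqq|R|$, and let $f\colon V(G)\to[0,\infty)$ have mean $\bar f$. We claim that
\begin{equation}\label{eq:laplace}
\frac{1}{\sigma n^{\ell-q}}\sum_{\varphi|_R=\rho}\ \prod_{x\notin R}f(\varphi(x))\le(\ee\ell)^q\,\bar f^{\,\ell-q},
\end{equation}
where the sum is over copies. This is trivial for $f=0$, and otherwise we may assume $\bar f=1$ by homogeneity. Apply Fact~\ref{fact:weights} with $w=f/n+\mathbf 1_{\rho(R)}/\ell$. Each vertex of $R$ contributes a factor of at least $1/\ell$, and $(\sum_vw(v))^\ell\le(1+q/\ell)^\ell\le\ee^q$. This gives~\eqref{eq:laplace}.

For~(i), take $f=1$. For~(ii), take $f=1-\mathbf 1_U$ and use $(1-\theta)^{\ell-q}\le\ee^{-s/16}$. For~(iii), take $f=1+\mathbf 1_U$, which bounds the $\rho$-weight by $(\ee\ell)^q2^{-s/2}\ee^{s/8}\le(\ee\ell)^q\ee^{-s/16}$.
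\end{proof}

We now extend the last two statements from sets of vertices to sets of tuples. Fixing a few vertices of a copy in order to restrict the others is in the spirit of Kleitman--Winston~\cite{KW82}. For $\cT\subseteq V(G)^j$ with $j\ge1$, let $\cT_v\coloneqq\{(v_2,\dots,v_j)\colon(v,v_2,\dots,v_j)\in\cT\}$.

\begin{definition}
A family $\cT\subseteq V(G)^0$ is \emph{thick} if it contains the empty tuple. For $j\ge1$, a family $\cT\subseteq V(G)^j$ is \emph{thick} if $\cT_v$ is thick for at least $\theta n$ vertices $v$. A family that is not thick is \emph{thin}.
\end{definition}

\begin{lemma}\label{lem:dichotomy}
Let $\cT\subseteq V(G)^j$, and let $\rho\colon R\to V(G)$ be a rooting with $|R|+j\le3k$.
\begin{enumerate}
\item Suppose that $\cT$ is thick. Then the copies that map no $j$-tuple of distinct vertices of $V(F)\setminus R$ into $\cT$ have negligible $\rho$-weight.
\item Suppose that $\cT$ is thin, and that $X_1,\dots,X_j\subseteq V(F)$ each have size at least $s$. Then the copies $\varphi$ with $\varphi(X_1)\times\dots\times\varphi(X_j)\subseteq\cT$ have negligible $\rho$-weight.
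\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, there are no such copies in either case. Let $j\ge1$ and $U\coloneqq\{v\colon\cT_v\text{ is thick}\}$.

In~(i), we have $|U|\ge\theta n$. By Lemma~\ref{lem:rooted}(ii), it suffices to consider copies that map some $x\notin R$ to some $v\in U$. Such a copy maps no tuple of distinct vertices outside $R+x$ into the thick family $\cT_v$. Apply the induction hypothesis to $\rho$ extended by $x\mapsto v$, average over $v$, and sum over the at most $\ell$ choices of $x$.

In~(ii), we have $|U|<\theta n$ and $|X_1\setminus R|\ge s/2$. By Lemma~\ref{lem:rooted}(iii), it suffices to consider copies that map some $x\in X_1\setminus R$ to some $v\notin U$. Then $\varphi(X_2)\times\dots\times\varphi(X_j)$ lies in the thin family $\cT_v$, and we conclude in the same way.
\end{proof}

\section{Approximate structure of extremal hypergraphs}\label{sec:structure}
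Fix a partition of $V(G)$. A copy \emph{splits twins} if it maps two twins to different parts. It is \emph{aligned} if it maps each twin class into one part, and different twin classes into different parts. The following proposition is the main step of the paper.

\begin{proposition}\label{prop:structure}
Suppose that $F$ is $s$-separated and $G$ is extremal for $I(F,n)$. Then there is a partition $V(G)=V_1\cup\dots\cup V_m$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For every rooting $\rho$ of at most $k$ vertices, the copies that split twins have negligible $\rho$-weight.
\item\label{P2} Every part has at least $n/\ell^3$ vertices. If all twin classes of $F$ have size at least $s$, then every part has at least $\theta n$ vertices.
\item\label{P3} The copies that are not aligned have negligible weight.
\end{enumerate}
\end{proposition}
\begin{proof}
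Call $u,v\in V(G)$ \emph{similar} if both $\cD^{k-2}_G(u,v)$ and $\cD^{k-1}_G(u,v)$ are thin. This relation is symmetric and reflexive. Let $V_1,\dots,V_m$ be the connected components of the graph of similar pairs.

\begin{claim}\label{cl:roles}
\begin{enumerate}
\item For every rooting $\rho$ of at most $k$ vertices, the copies that map two twins to vertices that are not similar have negligible $\rho$-weight.
\item If $u,v$ are similar and $x,y$ are not twins, then $W_{x\mapsto u,\,y\mapsto v}$ is negligible.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Fix distinct twins $x,x'$. Extend $\rho$ to these vertices, and suppose that their images $u,v$ are not similar. Then some family $\cD^j_G(u,v)$ is thick. By~\eqref{eq:preserve}, no copy extending this rooting maps a tuple of distinct unrooted vertices into that family. Apply Lemma~\ref{lem:dichotomy}(i), average over the extensions, and sum over $x,x'$.

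(ii) Take the sets $X_1,\dots,X_j$ that separate $x$ and $y$. By~\eqref{eq:preserve}, every copy in question maps their product into the thin family $\cD^j_G(u,v)$. Apply Lemma~\ref{lem:dichotomy}(ii).
\end{proof}

Property~\ref{P1} follows from Claim~\ref{cl:roles}(i). Property~\ref{P2} follows from the next claim.

\begin{claim}\label{cl:degree}
Every vertex $u$ is similar to at least $n/\ell^3$ vertices. If all twin classes have size at least $s$, then $u$ is similar to at least $\theta n$ vertices.
\end{claim}
\begin{proof}
Let $d(v)$ be the number of embeddings whose image contains $v$. Deleting $u$ and blowing up another vertex $v$ to two vertices changes $|\Emb(G)|$ by $d(v)-d(u)+O_F(n^{\ell-2})$. Since $G$ is extremal,
\[
d(u)\ge\max_vd(v)-O_F(n^{\ell-2})\ge(\ell\sigma-o(1))n^{\ell-1}.
\]
Hence $W_{x\mapsto u}\ge1/2$ for some $x\in V(F)$.

Let $U$ be the set of vertices similar to $u$. By Claim~\ref{cl:roles}(i), the copies that map the whole twin class of $x$ into $U$ have $(x\mapsto u)$-weight at least $1/4$. Rooting a twin of $x$ as well and applying Lemma~\ref{lem:rooted}(i), we obtain $(\ee\ell)^2|U|/n\ge1/4$. Thus $|U|\ge n/\ell^3$. If the twin class of $x$ has size at least $s$, then Lemma~\ref{lem:rooted}(iii) rules out $|U|<\theta n$.
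\end{proof}

We next compare vertices in the same part. For distinct twins $x,x'$ and $u\in V(G)$, let $E_u^{x,x'}$ be the set of maps $V(F)\setminus\{x,x'\}\to V(G)$ that become copies when both $x$ and $x'$ are sent to $u$. For a set $E$ of maps with this domain, put $\|E\|\coloneqq|E|/(\sigma n^{\ell-2})$.

\begin{claim}\label{cl:zykov}
If $u$ and $v$ lie in the same part, then $\|E_u^{x,x'}\triangle E_v^{x,x'}\|$ is negligible for all distinct twins $x,x'$.
\end{claim}
\begin{proof}
First let $u\ne v$ be similar. We symmetrize in both directions, as in~\cite{BS94}. Obtain $G_u$ from $G$ by deleting $v$ and blowing up $u$ to two vertices, which we name $u$ and $v$. Define $G_v$ symmetrically. Extremality gives
\[
|\Emb(G_u)|+|\Emb(G_v)|\le2|\Emb(G)|.
\]
The embeddings that use at most one of $u,v$ contribute equally to the two sides. Every injective member of $E_u^{x,x'}$ that avoids $u$ and $v$ extends to an embedding in $G_u$ by $x\mapsto u$, $x'\mapsto v$, and the same holds for $E_v^{x,x'}$ and $G_v$. Therefore
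\begin{equation}\label{eq:zykov}
\sum_{(x,x')\text{ twins}}\big(\|E_u^{x,x'}\|+\|E_v^{x,x'}\|\big)\le2\sum_{(x,y)}W_{x\mapsto u,\,y\mapsto v}+O_F(1/n),
\end{equation}
where both sums are over ordered pairs of distinct vertices.

If a copy sends twins $x,x'$ to $u,v$, then its restriction to the other vertices lies in $E_u^{x,x'}\cap E_v^{x,x'}$. So $W_{x\mapsto u,\,x'\mapsto v}\le\|E_u^{x,x'}\cap E_v^{x,x'}\|$. The remaining terms on the right of~\eqref{eq:zykov} are negligible by Claim~\ref{cl:roles}(ii). Since $\|E\|+\|E'\|-2\|E\cap E'\|=\|E\triangle E'\|$, the claim holds for similar vertices.

In general, join $u$ and $v$ by a shortest path of similar pairs. The closed neighborhoods of every third vertex of this path are disjoint, so its length is at most $3\ell^3$ by Claim~\ref{cl:degree}. The triangle inequality completes the proof.
\end{proof}

By~\ref{P1}, the following claim is all that is needed for~\ref{P3}.

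\begin{claim}\label{cl:merge}
Let $x,y$ be non-twins, and let $\cA$ be the set of copies that map $x$ and $y$ to the same part. Then $\cA$ has negligible weight.
\end{claim}
\begin{proof}
Choose twins $x'\ne x$ of $x$ and $y'\ne y$ of $y$. We first find a $(k-1)$-set $T\subseteq V(F)\setminus\{x,x',y\}$ such that exactly one of $T+x$ and $T+y$ is an edge. If some edge $S$ contains $x$ and $y$, take $T=(S\setminus\{x,y\})+y'$. Otherwise $x$ and $y$ are separated with $j=k-1$, and we take a vertex other than $x'$ from each $X_i$.

For a map $\chi\colon V(F)\setminus\{y\}\to V(G)$, let $b(\chi)$ be the number of its extensions in $\cA$. If $b(\chi)>0$, then sending $y$ to $\chi(y')$ extends $\chi$ to a copy. By Lemma~\ref{lem:rooted}(i),
\begin{equation}\label{eq:support}
|\{\chi\colon b(\chi)>0\}|\le\sigma n^{\ell-2}\sum_{v}W_{y\mapsto v,\,y'\mapsto v}\le(\ee\ell)^2\sigma n^{\ell-1}.
\end{equation}

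The sum $\sum_\chi b(\chi)^2$ counts pairs $\varphi,\varphi^*\in\cA$ that agree outside $y$. For such a pair, the vertices $u\coloneqq\varphi(x)$ and $v\coloneqq\varphi^*(y)$ lie in the same part. The restriction $\psi$ of $\varphi$ to $V(F)\setminus\{x,x'\}$ belongs to $E_u^{x,x'}$. It does not belong to $E_v^{x,x'}$, since otherwise
\[
T+x\in F\iff\varphi(T)+v\in G\iff T+y\in F,
\]
where the second equivalence holds because $\varphi^*$ is a copy. The pair $(\varphi,\varphi^*)$ is determined by $u$, $v$, $\varphi(x')$ and $\psi$. Claim~\ref{cl:zykov} therefore gives $\sum_\chi b(\chi)^2\le\eta\sigma n^{\ell+1}$ for a negligible $\eta$. By~\eqref{eq:support} and the Cauchy--Schwarz inequality, $|\cA|\le\ee\ell\sqrt\eta\,\sigma n^\ell$.
\end{proof}

This completes the proof of Proposition~\ref{prop:structure}.
\end{proof}

\section{Exact results}\label{sec:exact}
\subsection{Preparations}
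As in~\cite{HHN14,CL26}, we pass from approximate to exact structure by comparing the embeddings that wrong edges create with those that they destroy. The comparison rests on one observation: an embedding that keeps twins together and contains one wrong $k$-set also contains a second one, disjoint from the first.

Given a $k$-graph $K$ on $V(G)$, call a $k$-set \emph{used} if it lies in the image of some member of $\Emb(K)$.

\begin{lemma}\label{lem:clean}
Let $F$, $G$ and $V_1,\dots,V_m$ be as in Proposition~\ref{prop:structure}. Let $K$ be a blowup of a $k$-graph on $[m]$ with parts $V_1,\dots,V_m$, and let $0<\xi\le1$. Suppose that
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} the copies in $G$ that are not copies in $K$ have negligible weight;
\item\label{K2} every used $k$-set lies in the image of at least $\xi\sigma n^{\ell-k}$ members of $\Emb(K)$.
\end{enumerate}
Then $G$ and $K$ agree on all used $k$-sets, or $\xi$ is negligible.
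\end{lemma}
\begin{proof}
Let $\varepsilon$ be a negligible upper bound for the quantities in~\ref{P1} and~\ref{K1}. Let $B$ be the family of used $k$-sets in $G\triangle K$, and suppose that $\beta\coloneqq|B|/n^k>0$. Write $N_K$ and $N_G$ for the numbers of embeddings in $K$ and in $G$, respectively, whose image contains a member of $B$.

Each image contains at most $\ell^k$ sets of size $k$, so~\ref{K2} gives
\begin{equation}\label{eq:NK}
N_K\ge\beta\xi\ell^{-k}\sigma n^\ell.
\end{equation}
None of these embeddings belongs to $\Emb(G)$. Since $|\Emb(K)|\le|\Emb(G)|$, we have
\[
N_K\le|\Emb(K)\setminus\Emb(G)|\le|\Emb(G)\setminus\Emb(K)|\le\varepsilon\sigma n^\ell.
\]
It follows that
\begin{equation}\label{eq:beta}
\beta\le\varepsilon\ell^k/\xi.
\end{equation}

To bound $N_G$, fix $S\in B$ and a bijection $\rho\colon R\to S$ with $R\subseteq V(F)$. There are at most $\ell^k$ choices of $\rho$ for each $S$. The embeddings that split twins have $\rho$-weight at most $\varepsilon$.

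Suppose that $\varphi\in\Emb(G)$ extends $\rho$ and does not split twins. Then $R$ contains no two twins, as otherwise $S$ would be an edge of neither $G$ nor $K$. Replace each vertex of $R$ by a fixed twin other than itself, to obtain a $k$-set $R'$ disjoint from $R$. We have $R'\in F$ if and only if $R\in F$, so $\varphi(R')\in G$ if and only if $S\in G$. Moreover, $\varphi(R')$ and $S$ meet each $V_i$ in equally many vertices, so an automorphism of $K$ maps one to the other. Hence $\varphi(R')\in B$.

The proportion of maps $R'\to V(G)$ with image in $B$ is $k!\beta$. By Lemma~\ref{lem:rooted}(i), applied with $R\cup R'$ rooted, these embeddings $\varphi$ have $\rho$-weight at most $k!\beta(\ee\ell)^{2k}$. Summing over $S$ and $\rho$ gives
\begin{equation}\label{eq:NG}
N_G\le\beta\ell^k\big(\varepsilon+k!\beta(\ee\ell)^{2k}\big)\sigma n^\ell.
\end{equation}

Now consider $G'\coloneqq G\triangle B$. It agrees with $K$ on all used sets, so $\Emb(K)\subseteq\Emb(G')$. Every embedding in $G$ whose image contains no member of $B$ also lies in $\Emb(G')$. Thus $|\Emb(G')|\ge|\Emb(G)|-N_G+N_K$, and extremality gives $N_K\le N_G$. Combining~\eqref{eq:NK}, \eqref{eq:beta} and~\eqref{eq:NG} with $\xi\le1$, we obtain
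\[
\xi^2\le\varepsilon\ell^{2k}\big(1+k!\ell^k(\ee\ell)^{2k}\big).
\]
So $\xi$ is negligible.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:blowup} and Corollary~\ref{cor:blowup}}
\begin{proof}[\bf Proof of Theorem~\ref{thm:blowup}]
Let $F$ have $r$ twin classes, the smallest of size $s$, and take $C=C_0$. By Fact~\ref{fact:separated}(i), $F$ is $s$-separated. Let $G$ be extremal, and take the partition $V_1,\dots,V_m$ from Proposition~\ref{prop:structure}.

By~\ref{P2} and Lemma~\ref{lem:rooted}(ii), the copies that miss some part have negligible weight. All copies together have weight $1+o(1)$. So by~\ref{P3}, some aligned copy meets every part, and hence $m=r$.

For $J=\{i_1<\dots<i_k\}\subseteq[m]$, let
\[
\cT(J)\coloneqq\{(v_1,\dots,v_k)\in V_{i_1}\times\dots\times V_{i_k}\colon\{v_1,\dots,v_k\}\in G\}.
\]
Let $H$ be the $k$-graph on $[m]$ consisting of those $J$ for which $\cT(J)$ is thick. Let $K$ be its blowup with parts $V_1,\dots,V_m$.

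We first verify~\ref{K1}. By~\ref{P3}, it suffices to consider an aligned copy $\varphi$ in $G$ that is not a copy in $K$. Some $k$-set $S\subseteq V(F)$ satisfies exactly one of $S\in F$ and $\varphi(S)\in K$. It contains no two twins, since otherwise it would satisfy neither. So $S$ meets $k$ twin classes $X_1,\dots,X_k$, which we label so that $X_j=\varphi^{-1}(V_{i_j})$ for some $J=\{i_1<\dots<i_k\}$. If $S\in F$, then $\cT(J)$ is thin and contains $\varphi(X_1)\times\dots\times\varphi(X_k)$. If $S\notin F$, then $\cT(J)$ is thick and $\varphi$ maps no tuple into it. There are at most $\ell^{2k}$ choices of $J,X_1,\dots,X_k$, so~\ref{K1} follows from Lemma~\ref{lem:dichotomy}.

Consequently, $K$ admits at least $\sigma n^\ell/2$ aligned embeddings. As $m=r$, any one of them shows that $H\cong\widetilde F$. Group these embeddings by the bijection that they induce between twin classes and parts. Each nonempty group consists of all injections inducing that bijection. Every twin class has at least $k$ vertices, so any given $k$-set lies in the image of at least an $n^{-k}$ proportion of each group. Thus all $k$-sets are used, and~\ref{K2} holds with $\xi=1/2$. Lemma~\ref{lem:clean} gives $G=K$.
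\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:blowup}]
If $C_k$ is large enough, then $t\ge C_k\log r$ implies $t\ge C\log(rt)$, where $C$ is the constant from Theorem~\ref{thm:blowup}. That theorem shows that every extremal $k$-graph is a blowup of $\widetilde H$ with parts of linear size. Subdividing these parts turns it into a blowup of $H$.

Suppose now that no two vertices of $H$ are twins, and let $K$ be a blowup of $H$ with part sizes $n_1,\dots,n_r$. An embedding of $H(t)$ in $K$ projects to a copy of $H(t)$ in $H$. Copies identify only twins, so the $r$ parts of $H(t)$ have pairwise disjoint projections. Each projection is therefore a single vertex. Hence $I(H(t),K)=\prod_i\binom{n_i}{t}$. The sequence $\binom{N}{t}$ is strictly log-concave for $N\ge t$, so this product is largest exactly when the $n_i$ differ by at most one. The value of $i(H(t))$ follows.
\end{proof}

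\subsection{Proof of Theorem~\ref{thm:partite}}
Given a partition $V_1,\dots,V_m$, the \emph{shape} of a $k$-set $S$ is the list $b_1\ge\dots\ge b_p$ of the nonzero numbers $|S\cap V_i|$. It \emph{fits} $K^k_{a_1,\dots,a_r}$ if $p\le r$ and $b_j\le a_j$ for all $j\le p$. We prove a slightly more general statement, which is also needed for Theorem~\ref{thm:turan}(iii).

\begin{proposition}\label{prop:partite}
Let $k\ge3$, and let $C$ be sufficiently large in terms of $k$. Suppose that $F=K^k_{a_1,\dots,a_r}$ satisfies $2\le a_r\le a_1\le\ell/(C\log\ell)$, and that $G$ is extremal for $I(F,n)$ with $n$ sufficiently large. Then there is a complete multipartite $k$-graph $K$ on $V(G)$ with at least $r$ parts, each of size at least $n/\ell^3$, that agrees with $G$ on every $k$-set whose shape fits $F$.
\end{proposition}
\begin{proof}
Put $s\coloneqq\ell/(2k)$. For large $C$, the assumptions imply $s\ge C_0\log\ell$ and $a_1\le s$, and hence $r\ge2k$. By Fact~\ref{fact:separated}(ii), $F$ is $s$-separated. Let $K$ be the complete multipartite $k$-graph on the parts $V_1,\dots,V_m$ given by Proposition~\ref{prop:structure}. Every aligned copy is a copy in $K$, so~\ref{P3} gives~\ref{K1} and $m\ge r$.

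Let $x_i\coloneqq|V_i|/n$, so that $x_i\ge\ell^{-3}$ and $m\le\ell^3$. For an injection $\pi\colon[r]\to[m]$, put $x_\pi\coloneqq\prod_{j}x_{\pi(j)}^{a_j}$. Property~\ref{P3} implies $\sum_\pi x_\pi\ge\sigma/2$.

By Fact~\ref{fact:partite}, the shape of every used set fits $F$. Conversely, let $S$ be a $k$-set whose shape $b_1\ge\dots\ge b_p$ fits $F$, say $b_j=|S\cap V_{c_j}|$ for distinct $c_1,\dots,c_p$. Call $\pi$ \emph{suitable} if $\pi(j)=c_j$ for all $j\le p$.

Any $\pi$ can be turned into a suitable $\pi'$ by composing it successively with at most $k$ transpositions of $[m]$, where step $j$ exchanges $c_j$ with the current image of $j$. At most $2k$ values change, so $x_{\pi'}\ge\ell^{-6ka_1}x_\pi$. Each $\pi'$ arises from at most $m^k\le\ell^{3k}$ injections. Therefore
\[
\sum_{\pi\text{ suitable}}x_\pi\ge\ell^{-6ka_1-3k}\sigma/2.
\]
For a suitable $\pi$, there are $(x_\pi+o(1))n^\ell$ embeddings that map the $j$-th part of $F$ into $V_{\pi(j)}$ for every $j$. At least an $n^{-k}$ proportion of them contain $S$ in their image. Thus $S$ is used, and~\ref{K2} holds with
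\[
\xi\coloneqq\ell^{-10ka_1}\ge\ee^{-10k\ell/C}.
\]
On the other hand, $\log\ell\le\ell/C$, so a negligible quantity is at most $\exp(A\ell/C-\ell/(2kA))$. This is less than $\xi$ when $C$ is large. Lemma~\ref{lem:clean} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:partite}]
Every shape satisfies $p\le k\le r$ and $b_j\le\lfloor k/j\rfloor\le a_j$, and so fits $F$. Proposition~\ref{prop:partite} gives $G=K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:turan}}
Let $a_1\ge\dots\ge a_r\ge a_1-1$ be the part sizes of $F=T^k_r(\ell)$. Take $C$ large enough for Theorems~\ref{thm:blowup} and~\ref{thm:partite} and Proposition~\ref{prop:partite}, and take $\ell_0$ large in terms of $C$ and $k$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:turan}(i)]
Here $a_1\ge k$ and $a_r\ge k-1\ge2$. If $a_r\ge C\log\ell$, then Theorem~\ref{thm:blowup} applies. Otherwise $a_1\le C\log\ell+1\le\ell/(C\log\ell)$, and Theorem~\ref{thm:partite} applies. In both cases, every extremal $k$-graph is complete multipartite. The result follows from Fact~\ref{fact:partite} and Theorem~\ref{thm:LMZ}.
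\end{proof}

In the remaining cases, $a_1\le k-1$. For a probability vector $y=(y_1,\dots,y_q)$, define
\[
\Phi(y)\coloneqq\kappa_F\sum_{\pi}\prod_{j=1}^r y_{\pi(j)}^{a_j}+i(F)\sum_{h=1}^q y_h^\ell,
\]
where $\pi$ ranges over the injections $[r]\to[q]$. Take the complete multipartite $k$-graph with part sizes $(y_h+o(1))n$, and place an extremal $k$-graph for $F$ inside each part, as in the nested construction of~\cite{PG75}. The original embeddings meet each part in fewer than $k$ vertices, so they all survive. Hence
\begin{equation}\label{eq:nested}
\Phi(y)\le i(F)\quad\text{for every probability vector }y.
\end{equation}
For the uniform vector, this reads
\begin{equation}\label{eq:lower}
i(F)\ge\kappa_F\frac{(q)_r}{q^\ell-q}\quad\text{for every integer }q\ge r.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:turan}(ii)]
The lower bound is~\eqref{eq:lower} with $q=m$. It exceeds $\kappa_F(m)_r/m^\ell$, which is the largest limiting density of $F$ in complete multipartite $k$-graphs by Fact~\ref{fact:partite} and Theorem~\ref{thm:LMZ}.

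For the upper bound, put $s\coloneqq\ell/(2k)$ and let $G$ be extremal. Define a graph $G_2$ on $V(G)$ by joining $u$ and $v$ if $\cD^{k-2}_G(u,v)$ is thick. Consider an embedding of $F$ in $G$ that is not an embedding of $F^{(2)}$ in $G_2$. It maps two vertices of one part to an edge of $G_2$, or two vertices of different parts to a non-edge. Root these two vertices and use~\eqref{eq:preserve}. Embeddings of the first kind have negligible weight by Lemma~\ref{lem:dichotomy}(i). Those of the second kind have negligible weight by Lemma~\ref{lem:dichotomy}(ii) and Fact~\ref{fact:separated}(ii). None of these steps requires $a_r\ge2$.

Since $\kappa_F=\kappa_{F^{(2)}}$, we obtain $i(F^{(2)})\ge(1-\ell^A\ee^{-\ell/(2kA)})\,i(F)$. Theorem~\ref{thm:LMZ} now gives the upper bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:turan}(iii)]
Here $a_1=k-1$ and $a_r\ge\max\{2,k-2\}\ge\lfloor k/2\rfloor$, so every shape with at least two entries fits $F$. Let $G$ be extremal, and let $K$, with parts $V_1,\dots,V_q$, be given by Proposition~\ref{prop:partite}. Then $G$ and $K$ differ only on $k$-sets that lie inside one part.

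\begin{claim}\label{cl:inside}
Every $\varphi\in\Emb(G)$ belongs to $\Emb(K)$ or has its image inside one part.
\end{claim}
\begin{proof}
Suppose that $\varphi$ maps vertices $x,y$ from different parts of $F$ into the same $V_h$. Every edge of $G$ with two vertices in $V_h$ lies inside $V_h$. Since $k\ge3$, each vertex $z$ in a third part of $F$ lies in an edge with $x$ and $y$, so $\varphi(z)\in V_h$. Repeating this with the pairs $x,z$ and $y,z$ shows that the whole image lies in $V_h$.

Otherwise, vertices from different parts of $F$ go to different parts of $K$. The proof of Fact~\ref{fact:partite} then shows that $\varphi$ does not split any part of $F$. Thus $\varphi\in\Emb(K)$.
\end{proof}

By Claim~\ref{cl:inside}, $I(F,n)\le I(F,K)+\sum_hI(F,|V_h|)$. Recall that $r\le q\le\ell^3$ and $|V_h|\ge n/\ell^3$. Along a subsequence of values of $n$, the number $q$ is constant and $(|V_h|/n)_h$ converges to a vector $x$ with positive entries. It satisfies $i(F)\le\Phi(x)$, so $x$ maximizes $\Phi$ by~\eqref{eq:nested}.

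We show that $x$ is uniform by comparing it with the vectors obtained by merging or averaging two entries. This technique was used for graphs by Yuster~\cite{Yus26} and Liu--Ma--Zhu~\cite{LMZ26}. Suppose, after relabelling, that $x_1\ne x_2$. Fix $b\coloneqq x_1+x_2$ and the other entries, and regard $\Phi$ as a function of $\lambda\coloneqq4x_1x_2/b^2\in[0,1]$. Up to an additive constant, $\Phi$ is a nonnegative combination of the terms
\[
x_1^d+x_2^d=2(b/2)^d\sum_{j\ge0}\binom{d}{2j}(1-\lambda)^j
\qquad\text{and}\qquad
x_1^{a_i}x_2^{a_j}+x_1^{a_j}x_2^{a_i}\quad(i<j).
\]
Terms of the first kind are convex in $\lambda$. Since $a_i-a_j\in\{0,1\}$, a term of the second kind is a positive multiple of $\lambda^{a_j}$, which is strictly convex as $a_j\ge2$. Its coefficient is positive, because $x$ has $q-2\ge r-2$ other positive entries. Hence $\Phi$ is strictly convex in $\lambda$, and cannot attain its maximum at our value $\lambda\in(0,1)$.

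So $x$ is uniform, and $\Phi(x)=i(F)$ gives $i(F)=\kappa_F(q)_r/(q^\ell-q)$. Together with~\eqref{eq:lower}, this completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem~\ref{thm:turan} leaves finitely many cases of Problem~\ref{prob:main}(ii) open for each $k$. The bound~\eqref{eq:lower} holds whenever $r<\ell\le(k-1)r$, with no assumption that $\ell$ is large. So the only remaining question is the following.

\begin{problem}
Does Theorem~\ref{thm:turan}(i) hold for all $r\ge k\ge3$ and all $\ell>(k-1)r$?
\end{problem}

When $\ell<2r$ or $\ell\le(k-2)r$, we have determined $i(T^k_r(\ell))$ only up to a factor $1+\ee^{-c\ell}$. In the first range, some vertices have no twin, so Proposition~\ref{prop:structure} does not apply. In the second range, $k$-sets of shape $(k-1,1)$ do not fit $F$, so Proposition~\ref{prop:partite} says nothing about them. Small cases can behave differently: Falgas-Ravry--Vaughan~\cite{FV12} proved that $i(T^3_3(4))=3/4$, which is larger than every bound in~\eqref{eq:lower}.

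\begin{problem}
Determine $i(T^k_r(\ell))$ for large $\ell$ in these two ranges. In particular, does the formula of Theorem~\ref{thm:turan}(iii) hold for $k=3$ and $r<\ell<2r$?
\end{problem}

\end{document}
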